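\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{introMain}{Theorem \ref{Thm: Main}}
\newtheorem*{introTangle}{Corollary \ref{Cor: Tangle}}
\newtheorem*{introSphere}{Theorem \ref{Thm: Sphere}}
\newtheorem*{introSplit}{Theorem \ref{Thm: Split}}

\newcommand{\nil}{\varnothing}
\newcommand{\boundary}{\partial}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\inter}[1]{\mathring{#1}}

\begin{document}

\title[Arbitrary patterns and the cabling conjecture]{Band sums with arbitrary patterns satisfy the cabling conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor proved the cabling conjecture for knots obtained by attaching a band with complicated core to a 2-component link, and hence for band sums. We prove it for every knot in a regular neighborhood of the link and the core, provided that the knot cannot be isotoped off the meridian disc of the core. We also treat complicated arcs attached to knots, and edges joining the two parts of a split graph of any genus. In particular, the conjecture holds for every knot obtained from a different knot by a strongly homotopy-ribbon concordance with one 2-handle. The main proof balances Taylor's sutured manifold inequality against an Euler characteristic count inside the neighborhood.
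\end{abstract}

\maketitle

\section{Introduction}

The cabling conjecture of Gonz\'alez-Acu\~na and Short \cite{GS} predicts that if Dehn surgery on a non-trivial knot in $S^3$ produces a reducible manifold, then the knot is a cable and the slope is that of the cabling annulus. It is known for satellite knots \cite{S}, strongly invertible knots \cite{EM}, alternating knots \cite{MT}, symmetric knots \cite{HS} and knots of bridge number at most five \cite{Gro}. It is also known when the surgery is a connected sum of lens spaces \cite{Gre}. Taylor \cite{T1} proved it for band sums. A band sum lies in a genus two handlebody, where it follows one very simple pattern. We show that Taylor's hypothesis on the handlebody suffices, whatever the pattern. The results are stated first; Section \ref{Sec: Sutured} contains the two theorems on which they chiefly rest.

All manifolds are compact and orientable, $\eta(\cdot)$ denotes a regular neighborhood, and $\inter{\eta}(\cdot)$ its interior. If $K$ is a knot in a 3-manifold $M$, then $M(r)$ is the result of surgery on $K$ with slope $r$. For $M=S^3$ we write $K(r)$, and we let $X$ be the exterior of $K$. The slope $r$ is never the meridian. We say that $K$ is \defn{cabled in $M$} if it lies on the boundary of a solid torus in $M$ and winds around that solid torus at least twice. The boundary of the solid torus determines the \defn{cabling slope}. Torus knots count as cables.

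\subsection{Patterns in a genus two handlebody}

Let $L\subset S^3$ be a knot or 2-component link. Let $\beta$ be an arc meeting $L$ exactly in its endpoints, with $L\cup\beta$ connected. Put
\[
W=\eta(L\cup\beta),\qquad N=S^3-\inter{W},\qquad F=\boundary W.
\]
Let $B\subset W$ be the meridian disc of $\beta$ and let $b=\boundary B$. Thus $b$ separates $F$ exactly when $L$ has two components. Following \cite{T1}, call $\beta$ \defn{complicated} in either of these cases:
\begin{itemize}
\item $L$ is split, and no splitting sphere meets $\beta$ transversally in a single point;
\item $L$ is not split, and no proper isotopy of $\beta$ in the exterior of $L$ moves it off a minimal genus Seifert surface for $L$.
\end{itemize}
The closest earlier result is the following. When $L$ is split, it is the main case of the cabling conjecture for band sums.

\begin{theorem*}[{Taylor \cite[Theorem 8.1]{T1}}]
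A knot obtained from a 2-component link by attaching a band with complicated core is not a cable and has no reducible surgery.
\end{theorem*}

Our main theorem replaces the band with an arbitrary pattern.

\begin{introMain}
Let $\beta$ be complicated and let $K$ be a knot in $\inter{W}$. Assume one of the following:
\begin{enumerate}
\item $L$ has two components, and $K$ cannot be isotoped in $W$ to miss $B$;
\item $L$ is a knot, the algebraic intersection number $K\cdot B$ is zero, and $K$ meets every essential disc in $W$ whose boundary misses $b$.
\end{enumerate}
If $K(r)$ is reducible, then $K$ is cabled in $W$ and $r$ is the cabling slope.
\end{introMain}

Cables do occur: any cable of one of Taylor's knots satisfies (1). The condition on $K$ in (1) cannot be dropped without proving the whole conjecture, since every knot lies in a neighborhood of an unknotted component of $L$. A special case is that the band in Taylor's theorem can be replaced by any tangle, rational or not.

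\begin{introTangle}
Let $L$ have two components and let $\beta$ be complicated. Suppose that a knot $K$ is obtained from $L$ by replacing the trivial 2-string tangle $L\cap\eta(\beta)$ with an arbitrary 2-string tangle. Then $K$ is not a cable and has no reducible surgery.
\end{introTangle}

\subsection{Split graphs and ribbon concordance}

In the split case the genus of the handlebody plays no role. The general statement refers only to the knot exterior.

\begin{introSphere}
Let $K\subset S^3$ be a knot. Suppose that a knot $c\subset X$ does not lie in a ball in $X$, and that some Dehn surgery on $c$ in $X$ creates a non-separating sphere. Then, for each $r$, either $K$ is a cable with cabling slope $r$, or $K(r)$ is irreducible and is not an L-space.
\end{introSphere}

Corollary \ref{Cor: Graph} applies this to knots in a neighborhood of two split graphs joined by an edge. Corollary \ref{Cor: Ribbon} applies it to strongly homotopy-ribbon concordances, in the sense of Miller and Zemke \cite{MZ}, with one 2-handle.

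\subsection{Connected sums}

A band sum of two non-trivial knots whose band is not complicated is a connected sum, and its exterior contains two incompressible tori lying in disjoint balls of $S^3$. This half of the band sum theorem also extends to all genera.

\begin{introSplit}
Suppose that $X$ contains two closed incompressible surfaces of positive genus that are separated by a sphere in $S^3$. If $K(r)$ is reducible, then $K$ is a cable and $r$ is the cabling slope.
\end{introSplit}

\subsection{Sources and limits of the method}

The deep ingredients are Taylor's sutured manifold inequality \cite{T1,T2} and Scharlemann's theorem on reducible surgeries \cite{S}. Applying Scharlemann's theorem in the complement of a circle linking the band is an idea from \cite{T1}. Zero surgery on that circle goes back to Gabai \cite{G2}. Taylor's proof uses the explicit position of the surgery slope relative to $b$. Our contribution to that argument is Theorem \ref{Thm: Gluing}, which needs no such information and so applies to every pattern.

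We do not prove the cabling conjecture in general. Nor do we prove it for all fusions of a split link along several independent bands, a class that includes every ribbon knot. We do not know whether the hypothesis $K\cdot B=0$ in Theorem \ref{Thm: Main}(2) is needed.

\section{Sutured manifolds and reducible surgeries}\label{Sec: Sutured}

By \defn{sutures containing $b$} we mean the following 1-manifold $\gamma\subset F$. If $b$ separates, then $\gamma=b$. Otherwise $\gamma$ consists of $b$ and two further non-separating curves, and cuts $F$ into two pairs of pants.

Let $Q\subset N$ be a properly embedded surface. A \defn{$b$-boundary compressing disc} for $Q$ is a disc in $N$, with interior disjoint from $Q$, whose boundary is the union of an arc in $Q$ and an arc in $b$.

\begin{theorem}[Taylor]\label{Thm: Taylor}
Suppose that $\beta$ is complicated. Then $F$ is incompressible in $N$. Let $\gamma$ be sutures containing $b$, and let $Q\subset N$ be a properly embedded surface such that:
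\begin{itemize}
\item $\boundary Q$ meets $b$, and meets $\gamma$ minimally;
\item no component of $Q$ is a sphere or a disc disjoint from $\gamma$;
\item $Q$ has no compressing disc and no $b$-boundary compressing disc.
\end{itemize}
Then
\[
-2\chi(Q)+|\boundary Q\cap\gamma|\geq 2|\boundary Q\cap b|.
\]
\end{theorem}

Here is how to read this from \cite{T1}. Incompressibility of $F$ is Lemma 6.3 there, and Lemma 4.1 then shows that $(N,\gamma)$ is a taut sutured manifold. Theorem 2.1 of \cite{T1}, which is proved in \cite{T2}, offers four alternatives. The first is one of the discs that we have excluded. The second would give the exterior of $L$ a lens space summand. By the remark following that theorem, the third says that $L$ is not split and that $\beta$ can be moved off a minimal genus Seifert surface. The fourth is the inequality.

\begin{theorem}[{Scharlemann \cite[Theorem 6.1]{S}}]\label{Thm: Scharlemann}
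Let $k$ be a knot in a 3-manifold $M$, with irreducible and boundary-irreducible exterior. Let $M'$ be obtained by non-trivial surgery on $k$. Suppose that $\boundary M$ compresses in $M$, or that $M$ contains a sphere that does not bound a rational homology ball. Then one of the following holds:
\begin{enumerate}
\item[(a)] $M$ and $M'$ are solid tori, and $k$ is a $0$- or $1$-bridge braid;
\item[(b)] $M'$ is a solid torus, and $M$ is the connected sum of a solid torus and a lens space;
\item[(c)] $k$ is cabled in $M$, and the surgery slope is the cabling slope;
\item[(d)] $M'$ is irreducible, no torus component of $\boundary M$ compresses in $M'$, and each curve in $\boundary M$ that compresses in $M$ meets each curve that compresses in $M'$.
\end{enumerate}
\end{theorem}

We will use without comment that a connected irreducible 3-manifold with a compressible torus boundary component is a solid torus.

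\section{Choosing sutures on $F$}

Let $\zeta\subset F$ be a union of disjoint essential simple closed curves meeting $b$ minimally. A \defn{wave} of $\zeta$ is an arc of $\zeta-b$ whose two ends approach $b$ from the same side. Equivalently, it joins consecutive points of $\zeta\cap b$ that have opposite signs. The next lemma is the case we need of the construction in \cite[Section 4]{T1}.

\begin{lemma}\label{Lem: Sutures}
If $\zeta$ has $w>0$ waves, then there are sutures $\gamma$ containing $b$ that meet $\zeta$ minimally and satisfy
\[
|\zeta\cap\gamma|=2|\zeta\cap b|-w.
\]
\end{lemma}

\begin{proof}
There are $|\zeta\cap b|$ arcs of $\zeta-b$. If $b$ separates, all of them are waves, and $\gamma=b$ works.

Suppose that $b$ does not separate. Cut $F$ along $b$ to obtain a twice-punctured torus $T$ with boundary $b_+\cup b_-$. The arcs of $\zeta$ are essential in $T$. They have equally many endpoints on $b_+$ and $b_-$, so there are waves based at each of $b_+$ and $b_-$.

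No wave separates $T$. Indeed, a separating essential arc based at $b_+$ cuts off an annulus containing $b_-$, and a wave based at $b_-$ would be inessential in that annulus. The same argument applies with the signs reversed.

Collapse $b_+$ and $b_-$ to points. One wave based at each point gives two disjoint essential curves in a torus, and these cut the torus into two annuli. In each annulus, the remaining waves and the closed components of $\zeta$ are parallel to the core, and the other arcs of $\zeta$ are spanning arcs. Choose cores $\gamma_1,\gamma_2$ that miss the waves and closed components, and that together meet each spanning arc once.

Then $\gamma=b\cup\gamma_1\cup\gamma_2$ cuts $F$ into two pairs of pants, and
\[
|\zeta\cap(\gamma_1\cup\gamma_2)|=|\zeta\cap b|-w.
\]
Each arc of $\zeta-\gamma$ is either a wave or joins distinct components of $\gamma$. Hence there are no bigons, and the intersection is minimal.
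\end{proof}

\section{Attaching a manifold to $N$}

Let $Z$ be a 3-manifold with boundary $F$. We say that \defn{$F-b$ is incompressible in $Z$} if no curve that is essential in $F$ and disjoint from $b$ bounds a disc in $Z$. This includes curves parallel to $b$. The surface $F$ itself may compress in $Z$.

\begin{theorem}\label{Thm: Gluing}
Suppose that $\beta$ is complicated. Let $Z$ be an irreducible 3-manifold with boundary $F$ such that $F-b$ is incompressible in $Z$ and $b$ is null-homologous in $Z$. Then $N\cup_F Z$ is irreducible.
\end{theorem}

\begin{proof}
Suppose not. Among the spheres in $N\cup_F Z$ that do not bound balls and are transverse to $F$ and $b$, choose $P$ to minimize
\[
(|P\cap b|,\ |P\cap F|)
\]
lexicographically. The second entry counts circles. Put
\[
Q=P\cap N,\qquad Q'=P\cap Z,\qquad \zeta=P\cap F.
\]
The manifold $N$ is irreducible, being the exterior of a connected graph in $S^3$. Since $Z$ is also irreducible, $\zeta\neq\nil$.

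\textbf{Step 1:} $\zeta$ meets $b$ minimally and consists of essential curves.

An innermost bigon between $\zeta$ and $b$ would guide an isotopy of $P$ reducing $|P\cap b|$. So there are no bigons, and any inessential circle of $\zeta$ misses $b$. Surger $P$ along an innermost disc in $F$ bounded by such a circle. One of the two resulting spheres does not bound a ball, and it has smaller complexity. Hence there is no such circle.

\textbf{Step 2:} $Q$ has no compressing disc and no $b$-boundary compressing disc.

The boundary of a compressing disc divides $P$ into two discs, each containing a circle of $\zeta$. Surgery therefore gives two spheres of smaller complexity, one of which does not bound a ball. An isotopy of $P$ across a $b$-boundary compressing disc would remove two points of $P\cap b$. Both contradict the choice of $P$.

\textbf{Step 3:} If $\zeta$ has $w$ waves, then $w>0$ and $2\chi(Q')\leq w$.

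Since $F$ is incompressible in $N$, no component of $Q$ is a disc. An innermost disc of $P-\zeta$ therefore lies in $Z$. So the number $d$ of disc components of $Q'$ is positive.

Let $D$ be one of these discs. As $F-b$ is incompressible in $Z$, the curve $\boundary D$ meets $b$. Both curves are null-homologous in $Z$, so their algebraic intersection number in $F$ is zero. Thus the sign of intersection changes at least twice as we travel around $\boundary D$, and $\boundary D$ contains at least two waves. It follows that $w\geq 2d>0$. Every other component of $Q'$ has non-positive Euler characteristic, so
\[
2\chi(Q')\leq 2d\leq w.
\]

\textbf{Step 4:} The count.

Choose $\gamma$ by Lemma \ref{Lem: Sutures}. The preceding steps verify the hypotheses of Theorem \ref{Thm: Taylor}. Hence
\[
-2\chi(Q)+2|\zeta\cap b|-w\geq 2|\zeta\cap b|,
\]
that is, $2\chi(Q)\leq -w$. Adding the inequality of Step 3 gives
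\[
4=2\chi(P)=2\chi(Q)+2\chi(Q')\leq 0,
\]
which is absurd.
\end{proof}

\section{Patterns in $W$ satisfy the cabling conjecture}

We will take $Z=W(r)$. The following lemma supplies two of the three hypotheses of Theorem \ref{Thm: Gluing}.

\begin{lemma}\label{Lem: Inside}
Let $K\subset\inter{W}$ be a knot such that $F-b$ is incompressible in $W-K$. For each $r$, one of the following holds:
\begin{itemize}
\item $K$ is cabled in $W$ with cabling slope $r$;
\item $W(r)$ is irreducible, and $F-b$ is incompressible in $W(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a collar of $F$ in $W$ that misses $K$, and push $b$ into the collar to obtain a curve $b'$. Set
\[
M=W-\inter{\eta}(b'),\qquad T=\boundary\eta(b'),\qquad M_K=M-\inter{\eta}(K).
\]
The trace of the push gives an annulus $A\subset M_K$ joining $b$ to $T$. Cutting $M_K$ along $A$ produces a copy of $W-\inter{\eta}(K)$.

We claim that $M_K$ is irreducible and boundary-irreducible. The knot $K$ does not lie in a ball in $W$, since $B$ could be isotoped off such a ball. So $W-\inter{\eta}(K)$ is irreducible. The annulus $A$ is incompressible because $b$ bounds no disc in $W-K$. Hence $M_K$ is irreducible. As it is not a solid torus, its torus boundary components are incompressible.

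Suppose that $F$ compresses in $M_K$, and choose a compressing disc $D$ meeting $A$ minimally. Incompressibility of $A$ rules out circles of intersection. An arc of intersection has both ends on $b$, so it is inessential in $A$. Surgery along an outermost such arc would give a compressing disc meeting $A$ fewer times. Thus $D$ misses $A$, and so it compresses $F-b$ in $W-K$. This contradiction proves the claim.

A subdisc of $B$ compresses $T$ in $M$, so Theorem \ref{Thm: Scharlemann} applies to $K\subset M$. Conclusions (a) and (b) fail because $\boundary M$ is disconnected. Conclusion (c) gives our first alternative.

Assume (d). Then $M(r)$ is irreducible. Also $F$ is incompressible in $M(r)$, because every curve in $F$ is disjoint from the curve in $T$ that compresses in $M$. Any sphere in $W(r)$ can be pushed off the collar into $M(r)$, where it bounds a ball. Any disc in $W(r)$ with boundary in $F-b$ can be made vertical in the collar, and then it misses $b'$. This gives our second alternative.
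\end{proof}

\begin{theorem}\label{Thm: Main}
Let $\beta$ be complicated and let $K$ be a knot in $\inter{W}$. Assume one of the following:
\begin{enumerate}
\item $L$ has two components, and $K$ cannot be isotoped in $W$ to miss $B$;
\item $L$ is a knot, $K\cdot B=0$, and $K$ meets every essential disc in $W$ whose boundary misses $b$.
\end{enumerate}
If $K(r)$ is reducible, then $K$ is cabled in $W$ and $r$ is the cabling slope.
\end{theorem}

\begin{proof}
We first check that in both cases $K\cdot B=0$ and $F-b$ is incompressible in $W-K$. In case (2) this is the hypothesis.

In case (1) the disc $B$ separates $W$, so $K\cdot B=0$. Suppose that an essential curve $a\subset F-b$ bounds a disc in $W-K$. Either $a$ is parallel to $b$, or $a$ is non-separating in one of the once-punctured tori bounded by $b$. In the latter situation, a band sum of two copies of the disc has boundary parallel to $b$. Either way, $b$ bounds a disc in $W-K$. Since $W$ is irreducible, that disc is isotopic in $W$ to $B$, contrary to (1).

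In $H_1(W-\inter{\eta}(K))$, the class of $b$ is $K\cdot B$ times the class of a meridian of $K$. Hence $b$ is null-homologous in $W(r)$. Unless $K$ is cabled in $W$ with cabling slope $r$, Lemma \ref{Lem: Inside} now shows that $Z=W(r)$ satisfies all the hypotheses of Theorem \ref{Thm: Gluing}. In that case $K(r)=N\cup_F W(r)$ is irreducible.
\end{proof}

\begin{corollary}\label{Cor: Tangle}
Let $L$ have two components and let $\beta$ be complicated. Suppose that a knot $K$ is obtained from $L$ by replacing the trivial 2-string tangle $L\cap\eta(\beta)$ with an arbitrary 2-string tangle. Then $K$ is not a cable and has no reducible surgery.
\end{corollary}

\begin{proof}
Regard $W$ as the ball $\eta(\beta)$ with two 1-handles that follow the components of $L$. These handles give free generators $x,y$ of $\pi_1(W)$. The knot $K$ runs once over each handle, so it represents the conjugacy class of $x^{\pm1}y^{\pm1}$.

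This element is not conjugate into $\langle x\rangle$ or $\langle y\rangle$, so $K$ cannot be isotoped off $B$. It is not a proper power, so $K$ is not cabled in $W$. By Theorem \ref{Thm: Main}, every $K(r)$ is irreducible. Since the unknot and all cable knots have reducible surgeries, $K$ is not a cable.
\end{proof}

Taking the tangle to be a band recovers \cite[Theorem 8.1]{T1}.

\section{Non-separating spheres}

In this section we apply Scharlemann's theorem twice, once to each component of a link.

\begin{theorem}\label{Thm: Sphere}
Let $K\subset S^3$ be a knot. Suppose that a knot $c\subset X$ does not lie in a ball in $X$, and that some Dehn surgery on $c$ in $X$ creates a non-separating sphere. Then, for each $r$, either $K$ is a cable with cabling slope $r$, or $K(r)$ is irreducible and is not an L-space.
\end{theorem}

\begin{proof}
Let $R$ be the sphere and let $c^*$ be the core of the surgery solid torus. The sphere remains non-separating when $\eta(K)$ is put back. Hence the slope on $c$ is $0$, and $c$ is unknotted in $S^3$ by Gabai's theorem that zero surgery on a non-trivial knot is irreducible \cite[Corollary 8.3]{G1}.

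In the resulting $S^1\times S^2$, the sphere $R$ generates the second homology and $c^*$ generates the first. So $c^*\cdot R=\pm1$. As $K$ misses $R$, the linking number of $K$ and $c$ is zero.

Let $V$ be the solid torus $S^3-\inter{\eta}(c)$. The link $K\cup c$ is not split, so the exterior of $K$ in $V$ is irreducible and boundary-irreducible. Apply Theorem \ref{Thm: Scharlemann} to $K\subset V$. Conclusion (a) fails because $K$ has winding number zero in $V$, and (b) fails because $V$ is irreducible. Conclusion (c) is our first alternative. We may therefore assume that $E=V(r)$ is irreducible and boundary-irreducible.

The manifold $E$ is the exterior of $c$ in $K(r)$. It is also the exterior of $c^*$ in the closed manifold $Y$ obtained from $K(r)$ by zero surgery on $c$. The sphere $R$ is non-separating in $Y$, and $K(r)$ results from a non-trivial surgery on $c^*\subset Y$. Apply Theorem \ref{Thm: Scharlemann} to this surgery. Conclusions (a) and (b) fail because $Y$ is closed. If $c^*$ were cabled in $Y$, its homology class would be divisible by an integer greater than one, contradicting $c^*\cdot R=\pm1$. So (d) holds, and $K(r)$ is irreducible.

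Finally, $c$ is null-homologous in $K(r)$. It does not bound a disc there, because $\boundary E$ is incompressible. If a null-homologous knot in an L-space has a zero surgery containing a non-separating sphere, then it bounds a disc; see \cite{HL,N}. Hence $K(r)$ is not an L-space.
\end{proof}

\begin{corollary}\label{Cor: Graph}
Let $G\subset S^3$ be a connected graph with an edge $\beta$. Suppose that some sphere $S$ separates the endpoints of $\beta$ and meets $G$ only in the interior of $\beta$. Let $c\subset\boundary\eta(G)$ be a meridian of $\beta$. If $K\subset\inter{\eta}(G)$ is any knot such that $c$ bounds no disc in $S^3-K$, then the conclusion of Theorem \ref{Thm: Sphere} holds for $K$.
\end{corollary}

\begin{proof}
We may arrange that $S\cap\eta(G)$ consists of meridian discs of $\beta$. Their number is odd. The rest of $S$ is a planar surface whose boundary lies on an annulus $A\subset\boundary\eta(G)$ with core $c$.

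Take as a neighborhood of $c$ a thin collar of $A$ in $\eta(G)$ that misses $K$. The boundary curves of the planar surface are zero-framed longitudes on this solid torus. After zero surgery they cap off to give a sphere disjoint from $K$. This sphere meets $c^*$ an odd number of times, so it is non-separating.

The curve $c$ is unknotted. If it lay in a ball in $X$, it would bound a disc in that ball. Hence Theorem \ref{Thm: Sphere} applies.
\end{proof}

\begin{corollary}\label{Cor: Ribbon}
Let $K_0$ and $K$ be knots that are distinct as unoriented knots, with exteriors $X_0$ and $X$. Suppose that there is a concordance from $K_0$ to $K$ whose exterior is built from $X_0\times I$ by attaching one 1-handle and one 2-handle. Then the conclusion of Theorem \ref{Thm: Sphere} holds for $K$.
\end{corollary}

\begin{proof}
Let $c\subset X$ be the belt circle of the 2-handle. A surgery on $c$ produces $X_0\#(S^1\times S^2)$, which contains a non-separating sphere.

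If $c$ lay in a ball in $X$, the same surgery would produce the connected sum of $X$ with a closed manifold. Uniqueness of prime decompositions would then give an orientation-preserving homeomorphism $X\to X_0$. By the theorem of Gordon and Luecke \cite{GL}, the knots would be isotopic. So $c$ does not lie in a ball, and Theorem \ref{Thm: Sphere} applies.
\end{proof}

\section{Split incompressible surfaces}

In the previous section the task was to move a reducing sphere off one curve. Here two suitable curves are available from the start.

\begin{theorem}\label{Thm: Split}
Suppose that $X$ contains two closed incompressible surfaces of positive genus that are separated by a sphere in $S^3$. If $K(r)$ is reducible, then $K$ is a cable and $r$ is the cabling slope.
\end{theorem}

\begin{proof}
Call the surfaces $\Sigma_1$ and $\Sigma_2$. Let $P\subset K(r)$ be a sphere, transverse to both, that does not bound a ball. Each $\Sigma_i$ contains an essential simple closed curve $c_i$ disjoint from $P$. Indeed, if some circle of $P\cap\Sigma_i$ is essential in $\Sigma_i$, take a parallel copy of it. Otherwise all the circles lie in a union of disjoint discs in $\Sigma_i$, and $c_i$ can be chosen outside them. By incompressibility, neither $c_i$ is null-homotopic in $X$.

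Let $M=S^3-\inter{\eta}(c_1\cup c_2)$. The given sphere separates the two components of $\boundary M$, so it does not bound a rational homology ball. A sphere in the exterior of $K$ in $M$ bounds a ball in $X$, and that ball contains neither $c_i$. So this exterior is irreducible, and hence also boundary-irreducible.

The sphere $P$ shows that $M(r)$ is reducible. Only conclusion (c) of Theorem \ref{Thm: Scharlemann} is then possible.
\end{proof}

\begin{corollary}
Suppose that a sphere $S$, with $S\cap X$ incompressible in $X$, divides $K$ into two tangles, neither of whose exteriors is a handlebody. Then $K$ satisfies the cabling conjecture.
\end{corollary}

\begin{proof}
Each tangle exterior is irreducible and has connected boundary. Since it is not a handlebody, compressing its boundary as far as possible leaves a closed incompressible surface of positive genus. These surfaces stay incompressible in $X$ because $S\cap X$ is incompressible. They are separated by $S$, so Theorem \ref{Thm: Split} applies.
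\end{proof}

\end{document}
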